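\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RRef}{Ref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Smooth versus complex cyclic Nielsen realization\\ on del Pezzo manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

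\begin{abstract}
Let $M_n=\CP^2\# n\overline{\CP^2}$ with $n\le 8$. We prove that a finite-order mapping class of $M_n$ is represented by a complex automorphism of the same order if and only if it satisfies two evident homological conditions and is represented by a diffeomorphism of finite order. The class may be reducible and the smooth structure may be exotic. This extends a theorem of Lee, Lewis and Raman and answers their question about $M_8$. We list the realizable classes, and we show that the statement fails for every $n\ge 9$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M_n:=\CP^2\# n\overline{\CP^2}$ and let $L_n:=H_2(M_n,\Z)$, with its intersection form. The topological mapping class group $\Mod(M_n):=\pi_0(\Homeo^+(M_n))$ is the isometry group of $L_n$ (see \cite[Section 2.1]{LLR}). We write $\Mod^+(M_n)$ for the subgroup preserving each half of the positive cone. For $n\le 8$ the manifold $M_n$ underlies a del Pezzo surface.

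The cyclic Nielsen realization problem asks which classes $f\in\Mod(M_n)$ of order $m<\infty$ have a representative of order $m$. Following Lee--Lewis--Raman \cite{LLR}, we compare the answers obtained when the representative is required to be
\begin{itemize}[itemsep=0pt]
\item \emph{(Smooth)} a diffeomorphism;
\item \emph{(Complex)} an automorphism of a complex structure inducing the given orientation;
\item \emph{(Del Pezzo)} an automorphism of a del Pezzo complex structure;
\item \emph{(Metric)} an isometry of an Einstein metric of positive symplectic type \cite[Section 4]{LLR};
\item \emph{(K\"ahler--Einstein)} an automorphism of a K\"ahler--Einstein structure.
\end{itemize}
The main theorem of \cite{LLR} states that the smooth, del Pezzo, metric and K\"ahler--Einstein problems are equivalent for $f\in\Mod^+(M_n)$ under three hypotheses: $3\le n\le 7$, the fixed lattice $L_n^f$ has rank one, and $f$ is \emph{irreducible}. The last means that $f$ preserves no sublattice $\langle-1\rangle^{l}$ with $l>0$. The case $n=8$ is posed as \cite[Question 1.3]{LLR}.

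\subsection{Statement of results}

A complex automorphism of $M_n$ preserves the K\"ahler cone and the first Chern class. Its class $f$ is therefore \emph{admissible}, by which we mean that $f\in\Mod^+(M_n)$ and $f$ fixes a characteristic vector of $L_n$. Our main theorem says that on del Pezzo manifolds this is the only difference between complex and smooth realization.

\begin{theorem}[Complex and smooth realization]\label{thm:main}
Let $0\le n\le 8$ and let $f\in\Mod(M_n)$ have order $m<\infty$. The following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $f$ is represented by an automorphism of order $m$ of some complex structure on $M_n$.
\item $f$ is admissible and is represented by a diffeomorphism of order $m$.
\item $f$ is admissible and, for some smooth structure on the topological manifold $M_n$, is represented by a diffeomorphism of some finite order.
\end{enumerate}
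\end{theorem}

The classes satisfying these conditions are listed in Theorem \ref{thm:list}. For irreducible classes we obtain the following. Part (2) extends \cite[Theorem 1.1]{LLR} to $n=8$, and the three parts together answer \cite[Question 1.3]{LLR}.

\begin{theorem}[Irreducible classes]\label{thm:irred}
Let $3\le n\le 8$ and let $f\in\Mod^+(M_n)$ be irreducible of finite order.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The smooth and complex problems for $f$ are equivalent.
\item If $L_n^f\cong\Z$, then all five problems for $f$ are equivalent.
\item If $n=8$, then all five problems for $f$ are equivalent except for exactly two conjugacy classes, of orders $4$ and $12$. These two have smooth and complex realizations, and none of the other three kinds.
\end{enumerate}
\end{theorem}

The range of $n$ in Theorem \ref{thm:main} cannot be enlarged.

\begin{theorem}[Sharpness]\label{thm:sharp}
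\leavevmode
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item For every $n\ge 9$, some class of order $6$ in $\Mod(M_n)$ satisfies (c) but not (a).
\item Some class of order $12$ in $\Mod(M_{10})$ satisfies (b) but not (a).
\end{enumerate}
\end{theorem}

The examples in (1) come from a Dolgachev surface, so they leave the first of the following questions open. We do not address the second.

\begin{question}
Are (a) and (b) equivalent for $n=9$? Does Theorem \ref{thm:main} extend to non-cyclic finite groups?
\end{question}

\subsection{Related work}

The closest earlier work is \cite{LLR}. Besides the theorem above, it treats classes of odd prime order, and irreducible classes whose order is the Coxeter number, for all $n\le8$. We use its description of irreducible classes and its comparison of the metric and del Pezzo problems. We reprove its nonrealization results, since we need them after blowing up and for diffeomorphisms of any finite order. Lee studied involutions \cite{Lee1} and del Pezzo manifolds of high degree \cite{Lee2}. For definite manifolds see Pesikoff \cite{Pes} and Baraglia \cite{Bar}.

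Finite-order automorphisms of rational surfaces were classified by Dolgachev--Iskovskikh \cite{DI} and Blanc \cite{Bla}, and the automorphisms of minimal surfaces in Section \ref{sec:complex} are known. Our main obstruction, Lemma \ref{lem:T}, is a smooth version of a formula of Bogomolov--Prokhorov \cite{BP}, Shinder \cite{Shi} and Kresch--Tschinkel \cite{KT} for $H^1(G,\mathrm{Pic})$. The use of equivariant cohomology to prove it follows Shinder, and for smooth actions of prime order it is due to Edmonds \cite{Ed89}. Lemma \ref{lem:orient} is a variant of Edmonds' orientability theorem \cite{Ed81}.

\subsection{Outline}

Section \ref{sec:normal} puts admissible classes in normal form and singles out the \emph{good} ones. Section \ref{sec:complex} realizes the good classes by automorphisms. Section \ref{sec:smooth} obstructs all the others and proves Theorem \ref{thm:main}. Sections \ref{sec:metric} and \ref{sec:sharp} prove Theorems \ref{thm:irred} and \ref{thm:sharp}.

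\section{Normal forms in $\Mod(M_n)$}\label{sec:normal}

\subsection{Cuspidal classes}

Let $H,E_1,\dots,E_k$ be the standard basis of $L_k$, where $3\le k\le 8$, and let $K=-3H+\sum E_i$. The stabilizer of $K$ is the Weyl group $W_k$. An element $f\in W_k$ is \emph{cuspidal} if $L_k^f=\Z K$. Its conjugacy class is then determined by its characteristic polynomial on $K^\perp$. We name the class by this polynomial, written as a product of cyclotomic polynomials $\Phi_d$.

The stabilizer $P_k\le W_k$ of $H-E_1$ is the Weyl group of type $D_{k-1}$. It permutes the pairs $\{E_i,H-E_1-E_i\}$, $2\le i\le k$, which are the singular fibers of a conic bundle. A cycle of $a$ pairs is \emph{negative} if $f^a$ exchanges the two members of each pair, and every $f\in P_k$ has an even number of negative cycles. We call $f$ \emph{cuspidal in $P_k$} if all its cycles are negative, or equivalently if $L_k^f=\Z K\oplus\Z(H-E_1)$. Its conjugacy class is then determined by the cycle lengths and is written $[\bar a_1\cdots\bar a_r]$. Its characteristic polynomial on $L_k$ is $(t-1)^2\prod(t^{a_i}+1)$.

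Table \ref{tab:cusp} lists all cuspidal classes of $W_3,\dots,W_8$ and of $P_5,P_7,P_8$; see \cite{Car} or \cite[Section 3.4 and Appendix B]{GP}. The division into columns is ours.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{6.8cm}|>{\raggedright\arraybackslash}p{7.4cm}|}
\hline
$k$ & good & bad\\ \hline\hline
3 & $\Phi_2\Phi_3$ & \\ \hline
4 & $\Phi_5$ & \\ \hline
5 & $\Phi_2\Phi_8$, $[\bar1^4]$, $[\bar2^2]$, $[\bar3\bar1]$ & $\Phi_2^3\Phi_4$, $\Phi_2\Phi_4\Phi_6$\\ \hline
6 & $\Phi_3^3$, $\Phi_9$, $\Phi_3\Phi_6^2$, $\Phi_3\Phi_{12}$, $\Phi_2^2\Phi_3\Phi_6$ & \\ \hline
7 & $\Phi_2^7$, $\Phi_2^3\Phi_4^2$, $\Phi_2^3\Phi_6^2$, $\Phi_2\Phi_6^3$, $\Phi_2\Phi_3^2\Phi_6$, $\Phi_2\Phi_6\Phi_{12}$, $\Phi_2\Phi_{14}$, $\Phi_2\Phi_{18}$, $[\bar1^6]$, $[\bar2^2\bar1^2]$, $[\bar3^2]$, $[\bar5\bar1]$
& $\Phi_2^5\Phi_6$, $\Phi_2\Phi_4\Phi_8$, $\Phi_2^3\Phi_{10}$, $\Phi_2\Phi_6\Phi_{10}$, $[\bar3\bar1^3]$, $[\bar4\bar2]$\\ \hline
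8 & $\Phi_d^{8/\deg\Phi_d}$ for the twelve $d>1$ dividing $20$, $24$ or $30$; $\Phi_2^2\Phi_3^2\Phi_6$, $\Phi_2^2\Phi_6^3$, $\Phi_3^2\Phi_6^2$, $\Phi_2^4\Phi_6^2$, $[\bar2^3\bar1]$, $[\bar6\bar1]$
& $\Phi_2^4\Phi_4^2$, $\Phi_2^2\Phi_4^2\Phi_6$, $\Phi_2^2\Phi_6\Phi_{12}$, $\Phi_6^2\Phi_{12}$, $\Phi_2^6\Phi_6$, $\Phi_2^2\Phi_6\Phi_{10}$, $\Phi_3\Phi_9$, $\Phi_6\Phi_{18}$, $\Phi_2^2\Phi_4\Phi_8$, $\Phi_2^4\Phi_{10}$, $\Phi_3^2\Phi_{12}$, $\Phi_4^2\Phi_{12}$, $\Phi_2^2\Phi_{14}$, $\Phi_2^2\Phi_{18}$, $[\bar2\bar1^5]$, $[\bar3\bar2\bar1^2]$, $[\bar5\bar2]$, $[\bar4\bar1^3]$, $[\bar4\bar3]$\\ \hline
\end{tabular}
\caption{Cuspidal classes.}\label{tab:cusp}
\end{table}

\subsection{Admissible classes}

We write $f_0\oplus(j_1,\dots,j_r)$ for the orthogonal sum of an isometry $f_0$ and a permutation of the basis of $\langle-1\rangle^{l}$ with cycle lengths $j_1,\dots,j_r$. Let $\tau$ be the isometry of $U:=H_2(\CP^1\times\CP^1,\Z)$ that exchanges the two rulings.

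\begin{lemma}\label{lem:normal}
Let $n\le 8$ and let $f\in\Mod(M_n)$ be admissible of finite order. Choose an $f$-invariant splitting $L_n=L'\oplus\langle-1\rangle^l$ with $l$ maximal, and write $f=f_0\oplus\pi$. Then $\pi$ is a permutation in a suitable basis, and up to isometry $f_0$ is
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the identity of $L_0$, the identity of $U$, or $\tau$; or
\item a class in Table \ref{tab:cusp}, with $k=n-l$.
\end{enumerate}
If $f_0=\Phi_2\Phi_3$, then $\pi$ has no cycle of length $1$. If $f_0=\Phi_5$, then $\pi$ has no cycle of length $1$ or $2$.
\end{lemma}

\begin{proof}
The signed permutation $\pi$ fixes a vector whose coordinates are all odd. Changing signs of basis vectors makes these coordinates positive, and then $\pi$ is a permutation.

The lattice $L'$ is unimodular of signature $(1,k)$ with $k\le 8$, so it is $U$ or $L_k$. By maximality, $f_0$ is irreducible. If $L'$ is $U$ or $L_0$, we are in case (i). Every isometry of $L_1$ preserves $\Z E_1$. The group $\Mod^+(M_2)$ is the triangle group generated by the reflections in $H-E_1-E_2$, $E_1-E_2$ and $E_2$ \cite[Section 2.2]{LLR}. Its maximal finite subgroups preserve, up to conjugacy, $\Z E_1\oplus\Z E_2$ or $\Z(H-E_1-E_2)$. So $L'$ is neither $L_1$ nor $L_2$.

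For $3\le k\le 8$, an irreducible element of finite order in $\Mod^+(M_k)$ is conjugate to a cuspidal element of $W_k$ or $P_k$, and only $W_k$ occurs if $k=4,6$ \cite[Lemmas 2.7 and 2.10]{LLR}. The cuspidal element of $P_3$ exchanges $E_1$ and $H-E_2-E_3$, so it is reducible. This gives (ii).

The groups $W_4$, $W_5$, $W_6$ have a single conjugacy class of order $6$, $5$, $10$ respectively \cite{Car}. Hence
\begin{equation}\label{eq:coincide}
\Phi_2\Phi_3\oplus(1)\cong\tau\oplus(3),\qquad \Phi_5\oplus(1)\cong \mathrm{id}_{L_0}\oplus(5),\qquad \Phi_5\oplus(2)\cong\tau\oplus(5).
\end{equation}
The last two claims now follow from the maximality of $l$.
\end{proof}

\begin{definition}
A normal form $f=f_0\oplus\pi$ as in Lemma \ref{lem:normal} is \emph{good} if either
\begin{itemize}[itemsep=0pt]
\item $f_0$ is of type (i) and $f$ is not $\tau\oplus(3,4)$; or
\item $f_0$ is in the left column of Table \ref{tab:cusp} and the order of $\pi$ divides the order of $f_0$.
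\end{itemize}
Otherwise it is \emph{bad}.
\end{definition}

\begin{theorem}[Classification]\label{thm:list}
For $n\le 8$, an admissible class of finite order satisfies the conditions of Theorem \ref{thm:main} if and only if its normal form is good.
\end{theorem}

\section{Complex Nielsen realization of the good classes}\label{sec:complex}

Let $\Lambda(f):=2+\Tr(f)$ be the Lefschetz number. If $f$ is represented by a diffeomorphism $\varphi$ of finite order, then $\chi(\Fix(\varphi))=\Lambda(f)$.

\begin{lemma}\label{lem:dP}
Each good cuspidal class of $W_k$ is induced by an automorphism, of the same order, of a del Pezzo surface.
\end{lemma}

\begin{proof}
For $k\le 7$ this is \cite[Corollary 3.6]{LLR}, which rests on \cite[Table 9]{DI}. For $k=8$ we give equations. Consider the del Pezzo surfaces
\[
w^2=z^3+x^5y+R,\qquad R=y^4z,\quad xy^5,\quad y^6,
\]
in $\mathbb P(1,1,2,3)$. Let $\eta$ be a root of unity of order $d=20,24,30$ respectively, and let $\psi(x,y,z,w)=(x,\eta^6y,\eta^2z,\eta^3w)$. An element of order $p=2,3,5$ in $\langle\psi\rangle$ fixes one point and one curve, of genus $4,2,1$ respectively. Its trace on $K^\perp$ is thus $-8/(p-1)$, so it has no eigenvalue $1$ there. Hence $\psi$ has class $\Phi_d$, and the powers of these three automorphisms give the first twelve classes.

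Let $\omega=e^{2\pi i/3}$. On the surface $w^2=z^3+x^6+y^6$, let $\psi$ multiply $(x,z,w)$ by one of the following triples. The Euler characteristics of the fixed sets determine the characteristic polynomial.
\[
\begin{array}{c|cccc}
\psi & (-\omega,1,1) & (\omega,1,-1) & (-1,\omega,1) & (\omega,\omega,-1)\\ \hline
\chi(\Fix(\psi^i)),\ i=1,2,3 & 0,2,3 & 4,2,-5 & 3,-1,3 & 1,5,-5\\
\text{class} & \Phi_2^2\Phi_3^2\Phi_6 & \Phi_2^2\Phi_6^3 & \Phi_3^2\Phi_6^2 & \Phi_2^4\Phi_6^2
\end{array}
\]
These are the remaining four classes.
\end{proof}

The next lemma covers every good cuspidal class of $P_k$.

\begin{lemma}\label{lem:conic}
Let $a,r\ge1$ and $0\le s\le 2$, with $r+s$ even. Then $[\bar a^r\bar1^s]$ is induced by an automorphism of order $2a$ of a rational surface.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial with $r$ roots, all simple and nonzero. Let $\eta=e^{\pi i/a}$ and $\epsilon=\pm1$. The smooth conic bundle
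\[
\{(x,[u:v:w])\in\C\times\CP^2 : xw^2=P(x^a)u^2+v^2\}
\]
has the automorphism $\psi(x,[u:v:w])=(\eta^2x,[\epsilon u:v:\eta^{-1}w])$ of order $2a$. The fibers over the zeros of $P(x^a)$ form $r$ negative cycles of length $a$. The two components of the fiber over $0$ are exchanged exactly when $\epsilon=-1$.

Take an equivariant smooth completion over $\CP^1$, and contract orbits of disjoint $(-1)$-curves in fibers as long as possible. We obtain a conic bundle in which all cycles of singular fibers are negative. The fiber over $0$ remains singular exactly when $\epsilon=-1$. The fiber over $\infty$ is singular exactly when this is needed to make the number of cycles even. So $\epsilon=1$ gives $s\in\{0,1\}$ and $\epsilon=-1$ gives $s\in\{1,2\}$, with $s\equiv r \pmod 2$.
\end{proof}

\begin{proposition}\label{prop:good}
A good class $f=f_0\oplus\pi$ of order $m$ is induced by an automorphism of order $m$ of a rational surface.
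\end{proposition}

\begin{proof}
Blowing up an orbit of length $j$ of an automorphism $\psi$ adds a $j$-cycle to its class. No orbit length is lost, because $\psi^j$ fixes a point on each new exceptional curve. It therefore suffices to induce $f_0$ by an automorphism $\psi$ of order $m$ that has an orbit of each length occurring in $\pi$.

Suppose that $f_0$ is the identity. Since $2+3+4>8$, the cycle lengths of $\pi$ lie in a set $\{1,a,b\}$ with $m=\mathrm{lcm}(a,b)$. Take $\psi(x,y)=(e^{2\pi i/a}x,e^{2\pi i/b}y)$ on $\CP^2$ or $\CP^1\times\CP^1$.

Suppose that $f_0=\tau$. Since $l\le7$ and $\pi\ne(3,4)$, the cycle lengths lie in a set $\{1,2,a\}$ with $m=\mathrm{lcm}(2,a)$. Take $\psi(x,y)=(y,e^{4\pi i/m}x)$ on $\CP^1\times\CP^1$. The orbits of $(0,0)$, of $(0,\infty)$ and of a general point have lengths $1$, $2$ and $m$. If $a$ is odd, then $\psi^a$ is an involution exchanging the rulings. It fixes a curve, whose general point has an orbit of length $a$.

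In the remaining cases take $\psi$ from Lemma \ref{lem:dP} or \ref{lem:conic}. It has a fixed point by the holomorphic Lefschetz formula. A cycle length $j>1$ of $\pi$ divides the order of $f_0$ and is at most $8-k$. So $j\in\{2,3\}$, and the possible pairs $(f_0,j)$ are those with an entry in the last two rows below.
\[
\begin{array}{c|cccccccc}
f_0 & \Phi_2\Phi_3 & \Phi_2\Phi_8 & [\bar1^4] & [\bar2^2] & [\bar3\bar1] & \Phi_3\Phi_6^2 & \Phi_3\Phi_{12} & \Phi_2^2\Phi_3\Phi_6\\ \hline
\Lambda(f_0) & 1&2&0&4&3&4&2&1\\
\Lambda(f_0^2) & 3&4&8&0&5&0&4&3\\
\Lambda(f_0^3) & 4&&&&0&&&
\end{array}
\]
In each case $\Fix(\psi^j)\neq\Fix(\psi)$. As $j$ is prime, there is an orbit of length $j$.
\end{proof}

\section{Comparing complex and smooth Nielsen realization}\label{sec:smooth}

Throughout this section $M$ is a closed, oriented, simply connected smooth $4$-manifold with $b_2^+=1$, and $L=H_2(M,\Z)$. Let $\varphi$ be an orientation-preserving diffeomorphism of order $N$, $1<N<\infty$, inducing an admissible isometry $f$ of $L$ of order $m$. Put $G=\langle\varphi\rangle$, and $\varphi_p=\varphi^{N/p}$ for each prime $p\mid N$.

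\subsection{Obstruction lemmas}

The set $\Fix(\varphi)$ consists of isolated points and closed surfaces. Since $f$ fixes a positive vector, the equivariant signature of $\varphi$ is $2-\Tr(f)=4-\Lambda(f)$. The $G$-signature theorem \cite{Gor} reads
\begin{equation}\label{eq:sign}
4-\Lambda(f)=-\sum_{x}\cot\frac{\alpha_x}{2}\cot\frac{\beta_x}{2}+\sum_F (F\cdot F)\csc^2\frac{\theta_F}{2}.
\end{equation}
Here $\alpha_x,\beta_x$ are the rotation angles at an isolated fixed point $x$, and $\theta_F$ is the normal rotation angle along a fixed surface $F$. The numbers $\Lambda(f)$ and $4-\Lambda(f)$ cannot both vanish, so $\Fix(\varphi)\ne\emptyset$.

\begin{lemma}\label{lem:one}
If $\Fix(\varphi)$ is a single point, then $N=6$.
\end{lemma}

\begin{proof}
Put $a=e^{i\alpha_x}$ and $b=e^{i\beta_x}$. As $\Lambda(f)=1$, formula \eqref{eq:sign} says that $(a+1)(b+1)=3(a-1)(b-1)$, that is, $a+b=(1+ab)/2$. Thus $(1+ab)/2$ is an algebraic integer, which forces $ab=\pm1$. If $ab=-1$, then $\{a,b\}=\{1,-1\}$ and the point is not isolated. So $ab=a+b=1$, and $a,b$ are primitive sixth roots of unity.
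\end{proof}

\begin{lemma}\label{lem:orient}
For $1\neq g\in G$, the union $F$ of the surfaces in $\Fix(g)$ has a $G$-invariant orientation.
\end{lemma}

\begin{proof}
If $g$ has order greater than $2$, orient the normal bundle so that $g$ rotates it by an angle in $(0,\pi)$.

Let $g$ be an involution, and fix a $G$-invariant metric. By admissibility $\varphi$ preserves a spin$^c$ structure, so it has a lift $\hat\varphi$ to that structure. The gauge transformation $\hat\varphi^N$ is a $\varphi$-invariant function $e^{ih}$ with $h\colon M\to\R$. The function $h\circ\varphi-h$ is constant and vanishes on $\Fix(\varphi)$, so $h$ is invariant. Multiplying $\hat\varphi$ by $e^{-ih/N}$, we get an action of $G$ on the spinor bundle $S^+$.

At $x\in F$, the element $g$ acts on $\mathfrak{su}(S_x^+)\cong\bigwedge^+T_x^*M$ as the half-turn about $e^1\wedge e^2+e^3\wedge e^4$, where $e_1,e_2$ span $T_xF$. So the involution $\hat g$ of $S^+_x$ is not scalar and has eigenvalues $1,-1$. Then $i\hat g\in\mathfrak{su}(S^+_x)$ is a nonzero vector on the axis of the half-turn. It restricts to a $G$-invariant area form on $F$.
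\end{proof}

Let $T(f)$ be the torsion subgroup of $L/(1-f)L$, and let $\delta(f)$ be the absolute value of the discriminant of $L^f$. Put $V=(L^f)^\perp$. Then $T(f)=V/(1-f)L$. By unimodularity $L$ projects onto the dual lattice $V^*$, and $[V^*:V]=\delta(f)$. Hence
\begin{equation}\label{eq:T}
|T(f)|=\det(1-f|_V)/\delta(f).
\end{equation}
We have $\delta=9-k$ for cuspidal classes of $W_k$, and $\delta=4$ for those of $P_k$. Also $T(f_0\oplus\pi)=T(f_0)$.

\begin{lemma}\label{lem:T}
Suppose that $N$ is a power of a prime $p$, and let $Y=\Fix(\varphi_p)$. Then
\[
T(f)\cong\bigoplus_{\Sigma}H^1(\Sigma,\Z/d_\Sigma).
\]
Here $\Sigma$ runs over the two-dimensional components of $Y/G$, and $d_\Sigma$ is the order of the subgroup of $G$ that fixes the preimage of $\Sigma$ pointwise.
\end{lemma}

\begin{proof}
We compute the Borel cohomology group $H^5_G(M,\Z)$ in two ways. In the spectral sequence $H^i(G,H^j(M))\Rightarrow H_G^{i+j}(M)$, the only term of total degree $5$ that can be nonzero is $H^3(G,H^2(M))\cong T(f)$. The differential from it to $H^6(G,\Z)$ vanishes because $G$ has a fixed point. The differential into it from $H^4(M)$ vanishes because the equivariant Thom class of that point lifts a generator of $H^4(M)$. So $H^5_G(M)\cong T(f)$.

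The group $G$ acts freely off $Y$, so $H^i_G(M,Y)=H^i(M/G,Y/G)=0$ for $i\ge5$. Thus $H^5_G(M)\cong H^5_G(Y)$. Consider the Leray spectral sequence of $EG\times_GY\to Y/G$. Its coefficient sheaves $\mathcal H^j$ have stalks $H^j(G_y,\Z)$, which vanish for odd $j$. Since $\dim Y/G\le2$, we get $H^5_G(Y)\cong H^1(Y/G,\mathcal H^4)$.

By Lemma \ref{lem:orient}, each $\Sigma$ is a closed orientable surface, and the stabilizers over all but finitely many of its points equal the subgroup $D$ of order $d_\Sigma$. Restriction to $D$ maps $\mathcal H^4|_\Sigma$ onto the constant sheaf $H^4(D,\Z)=\Z/d_\Sigma$. The kernel has finite support, so this map is an isomorphism on $H^1$.
\end{proof}

For a prime $p\mid m$, let $\mu_p$ be the multiplicity of $\Phi_p$ in the characteristic polynomial of $f^{m/p}$.

\begin{corollary}\label{cor:genus}
For each prime $p\mid N$, the number $b=b_1(\Fix(\varphi_p))$ is even and $|T([\varphi_p])|=p^b$. Moreover:
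\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $p\mid m$ and $(p-1)\mu_p<8$, then $b<\mu_p$.
\item If $T(f^j)\ne0$ for some $f^j$ of $p$-power order, then $p\nmid N/m$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is Lemmas \ref{lem:orient} and \ref{lem:T} for $\varphi_p$. In (a) we may assume $[\varphi_p]\ne1$. The lattice $V$ of $[\varphi_p]$ is orthogonal to a characteristic vector, so it is even. It is definite of rank $(p-1)\mu_p<8$, so it is not unimodular. Now use \eqref{eq:T}. In (b), $f^j$ is induced by an element of $G$ of $p$-power order. Lemma \ref{lem:T} for this element gives $b>0$, and so $[\varphi_p]\neq1$.
\end{proof}

\begin{lemma}\label{lem:torus}
Suppose that $N$ is a power of $p$, that $b_1(\Fix(\varphi_p))\le2$, and that $T(f)\neq0$. Then $\Fix(\varphi_p)$ consists of spheres, points and one torus $F$, and $\varphi|_F$ generates a free action of order
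\[
e=N/\sqrt{|T(f)|}.
\]
If $\Fix(\varphi_p)\ne F$, then $e$ divides $\delta(f)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:T} there is a torus $F$, the quotient $F/G$ is a torus, and $|T(f)|=(N/e)^2$, where $e$ is the order of $\varphi|_F$. By Riemann--Hurwitz, $F\to F/G$ is unbranched.

Let $x\in L^f$. As in Lemma \ref{lem:orient}, the action of $G$ lifts to the line bundle dual to $x$. After twisting by a character of $G$, we may assume that $\varphi^e$ acts trivially on the fibers over $F$. The restriction to $F$ then descends to $F/G$, so $e\mid x\cdot F$. Thus $[F]\in L^f$, and $[F]/e$ lies in the dual of $L^f$.

If there is a point $y\in\Fix(\varphi_p)\setminus F$, then $[F]\notin pL$ (cf.\ \cite[Corollary 2.6]{Ed89}). Otherwise the Thom class of $F$ in $H^2_{\langle\varphi_p\rangle}(M,\Z/p)$ would be pulled back from a point, whereas it vanishes at $y$ and not at points of $F$. So $[F]/e$ has order $e$ in the discriminant group of $L^f$, which has order $\delta(f)$.
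\end{proof}

\subsection{Reduction to four families}

Call an admissible isometry \emph{obstructed} if it is not induced by any pair $(M,\varphi)$ as above. If a power of $f$ is obstructed, so is $f$. If $f\oplus(1)$ is obstructed, so is $f$: near a fixed point $\varphi$ is complex linear in suitable coordinates, and we may blow up that point. We will show that the following classes are obstructed.
\begin{enumerate}[label=(\Alph*),itemsep=2pt]
\item $\Phi_3^3\oplus(2)$, \ $[\bar1^4]\oplus(3)$, \ $\Phi_2^5\Phi_6\oplus(1)$, \ $\Phi_2^6\Phi_6$, \ $\Phi_2^4\Phi_{10}$, \ $\Phi_2\Phi_3\oplus(5)$.
\item $[\bar3\bar1^3]\oplus(1)$, \ $\Phi_2^3\Phi_{10}\oplus(1)$, \ $\Phi_2^2\Phi_{14}$, \ $\Phi_4^2\Phi_{12}$, \ $\Phi_2^2\Phi_{18}$, \ $\Phi_3^2\Phi_{12}$.
\item $\Phi_2^3\Phi_4\oplus\pi$ with $\pi^2=1$, \ $[\bar2\bar1^5]$, \ $\Phi_2^4\Phi_4^2$, \ $\Phi_3\Phi_9$, \ $\Phi_2^2\Phi_4\Phi_8$, \ $\Phi_2\Phi_4\Phi_8\oplus(1)$, \ $[\bar4\bar1^3]$, \ $[\bar4\bar2]\oplus(1)$.
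\item $\Phi_5\oplus(3)$, \ $\Phi_5\oplus(4)$, \ $\tau\oplus(3,4)$.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
If the classes (A)--(D) are obstructed, then every bad class is obstructed.
\end{lemma}

\begin{proof}
The only bad class of type (i) is in (D). Suppose that $f_0$ is in the left column of Table \ref{tab:cusp}. By Lemma \ref{lem:normal} and the bound $l\le 8-k$, the bad possibilities are these.
\begin{itemize}[itemsep=0pt]
\item $k=3$ and $\pi=(4)$ or $(5)$. The second is in (A). For the first, $f\oplus(1)\cong\tau\oplus(3,4)$ by \eqref{eq:coincide}.
\item $k=4$ and $\pi=(3)$ or $(4)$. These are in (D).
\item $f_0=[\bar1^4]$, $[\bar2^2]$ or $\Phi_2\Phi_8$, and $\pi=(3)$. A power of $f$ is $[\bar1^4]\oplus(3)$.
\item $f_0=\Phi_3^3$ or $\Phi_9$, and $\pi=(2)$. A power of $f$ is $\Phi_3^3\oplus(2)$.
\end{itemize}
Suppose that $f_0$ is in the right column. If $k=5$, then $f^3$ is in (C). If $k=7$, we may assume $\pi=(1)$. Then $f$ is listed unless $f_0=\Phi_2\Phi_6\Phi_{10}$, whose cube is $\Phi_2^3\Phi_{10}$. For $k=8$ the unlisted classes are
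\begin{itemize}[itemsep=0pt]
\item $\Phi_2^2\Phi_4^2\Phi_6$, $\Phi_2^2\Phi_6\Phi_{12}$ and $\Phi_6^2\Phi_{12}$, with cube $\Phi_2^4\Phi_4^2$;
\item $\Phi_2^2\Phi_6\Phi_{10}$, with fifth power $\Phi_2^6\Phi_6$, and $\Phi_6\Phi_{18}$, with square $\Phi_3\Phi_9$;
\item $[\bar3\bar2\bar1^2]$ and $[\bar5\bar2]$, with cube and fifth power $[\bar2\bar1^5]$ respectively, and $[\bar4\bar3]$, with cube $[\bar4\bar1^3]$.\qedhere
\end{itemize}
\end{proof}

In the next four propositions we suppose that $\varphi$ induces a listed class $f$, and derive a contradiction. Replacing $\varphi$ by a power $\varphi^j$ with $j\equiv1\pmod m$, we assume that $N$ and $m$ have the same prime factors.

\subsection{Nonrealizability by counting fixed points}

The first argument extends that of \cite[Lemma 5.6]{LLR}.

\begin{proposition}\label{prop:A}
The classes (A) are obstructed.
\end{proposition}

\begin{proof}
In the order listed, we have $\mu_p=1$ for $p=2,3,3,3,5,5$. By Corollary \ref{cor:genus}(a), $\Fix(\varphi_p)$ consists of spheres and points, and hence so does the nonempty set $\Fix(\varphi)$. The Lefschetz numbers are $0,0,0,-2,0,1$. The first five are impossible. In the last case $\Fix(\varphi)$ is a single point and $30\mid N$, contrary to Lemma \ref{lem:one}.
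\end{proof}

\begin{proposition}\label{prop:B}
The classes (B) are obstructed.
\end{proposition}

\begin{proof}
We compute the following, using \eqref{eq:T}.
\[
\begin{array}{c|cccccc}
f & [\bar3\bar1^3]\oplus(1) & \Phi_2^3\Phi_{10}\oplus(1) & \Phi_2^2\Phi_{14} & \Phi_4^2\Phi_{12} & \Phi_2^2\Phi_{18} & \Phi_3^2\Phi_{12}\\ \hline
m & 6&10&14&12&18&12\\
p & 2&2&2&2&2&3\\
|T(f^{m/p})| & 2^4&2^6&2^8&2^8&2^8&3^4\\
\Lambda(f^{m/p}) & -1&-3&-5&-5&-5&-1\\
\Lambda(f) & 2&2&2&3&1&1
\end{array}
\]
By Corollary \ref{cor:genus} we have $p\nmid N/m$, and $\Fix(\varphi_p)$ has $b_1\ge4$ and $b_0+b_2=3$. So $\Fix(\varphi_p)$ consists of one point and one connected surface $F$ of genus at least $2$. The map $\varphi$ fixes the point and preserves the orientation of $F$. Since $\Lambda(f)>0$, it fixes exactly $\Lambda(f)-1$ points of $F$.

In the first three cases $\varphi|_F$ generates a cyclic group of prime power order with exactly one fixed point. The local monodromies of the branched cover $F\to F/G$ sum to zero in this group. Exactly one of them is a generator, and the others lie in the unique maximal subgroup. This is impossible.

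In the fourth case $\Lambda(f^2)=1$, so the same count shows that $\varphi^2$ has no fixed point on $F$, while $\varphi$ has two. In the last two cases $\Fix(\varphi)$ is a single point, contrary to Lemma \ref{lem:one}.
\end{proof}

\subsection{Nonrealizability in prime power order}

\begin{proposition}\label{prop:C}
The classes (C) are obstructed.
\end{proposition}

\begin{proof}
The classes $\Phi_2^3\Phi_4\oplus\pi$ and $[\bar2\bar1^5]$ have order $4$ and $\mu_2=2$. So $\Fix(\varphi_2)$ consists of spheres and points, and Lemma \ref{lem:T} gives $T(f)=0$. But $|T(f)|$ is $4$ and $16$ respectively.

The other classes have the following invariants, where $p$ is the prime dividing $m$.
\[
\begin{array}{c|cccccc}
f & \Phi_2^4\Phi_4^2 & \Phi_3\Phi_9 & \Phi_2^2\Phi_4\Phi_8 & \Phi_2\Phi_4\Phi_8\oplus(1) & [\bar4\bar1^3] & [\bar4\bar2]\oplus(1)\\ \hline
m & 4&9&8&8&8&8\\
\mu_p & 4&3&4&4&4&4\\
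\Lambda(f^{m/p}) & 3&2&3&3&3&3\\
\delta(f) & 1&1&1&2&4&4\\
|T(f)| & 64&9&16&4&4&1
\end{array}
\]
In the last case $f^2=[\bar2^2\bar1^2]\oplus(1)$ has $|T(f^2)|=4$. So in all cases Corollary \ref{cor:genus} gives $N=m$ and $b_1(\Fix(\varphi_p))\le2$. Also $\Fix(\varphi_p)$ is not a torus, since $\Lambda(f^{m/p})\ne0$.

In the first five cases Lemma \ref{lem:torus} gives $e=\frac12,3,2,4,4$. The first value is not an integer, and the next three do not divide $\delta(f)$. In the fifth case $\Fix(\varphi)$ misses the torus, so it consists of spheres and points. Since $\Lambda(f)=1$, this contradicts Lemma \ref{lem:one}.

In the last case, Lemma \ref{lem:torus} for $\varphi^2$ shows that $\varphi^2$ acts on the unique torus $F\subset\Fix(\varphi_2)$ as a free involution. Then $\varphi|_F$ generates a free action of order $4$, and $F/G$ is a torus. Lemma \ref{lem:T} gives $T(f)\neq0$, a contradiction.
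\end{proof}

\subsection{Nonrealizability of three reducible classes}

\begin{proposition}\label{prop:D}
The classes (D) are obstructed.
\end{proposition}

\begin{proof}
For these classes $L\otimes\Q$ is a permutation representation whose cycle lengths form the set $J=\{3,5\}$, $\{4,5\}$ or $\{2,3,4\}$ respectively. Write $J(i)=\{j\in J: j\mid i\}$ and $s(i)=\sum_{j\in J(i)}j$, so that $\Lambda(f^i)=2+s(i)$. By Corollary \ref{cor:genus}(a), the fixed set of every nontrivial element of $G$ consists of spheres and points.

Let $u$ be a proper divisor of $N$. Let $c_j$ be the total Euler characteristic of those components of $\Fix(\varphi^u)$ whose $G$-orbit consists of $j$ components. By Lemma \ref{lem:orient}, an element of $G$ that preserves one of the spheres rotates it. Hence $\Lambda(f^i)=\sum_{j\mid i}c_j$ for all $i\mid u$. This gives $c_1=2$, $c_j=j$ for $j\in J(u)$, and $c_j=0$ otherwise. So $\Fix(\varphi^u)$ consists of one orbit of $j$ isolated points for each $j\in J(u)$, together with either two $G$-fixed points or one $G$-invariant sphere.

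Points in one orbit contribute equally to \eqref{eq:sign}. An isolated point contributes $0$ for $\varphi_2$ and $\pm\frac13$ for $\varphi_3$. Let $p\in\{2,3\}$ divide $N$, and suppose that $s=s(N/p)\ge5$. Then $s+2$ isolated points cannot contribute the total $2-s$. So $\Fix(\varphi_p)$ contains a sphere $S_p$, its class lies in $L^f$, and
\begin{equation}\label{eq:spheres}
S_2\cdot S_2=2-s(N/2),\qquad 4\,S_3\cdot S_3=6-3s(N/3)+\sum_{j\in J(N/3)}\pm j.
\end{equation}

\emph{The class $\Phi_5\oplus(3)$.} Here $4\,S_3\cdot S_3$ is $-9\pm5$ or $-18\pm3\pm5$, so $S_3\cdot S_3\in\{-1,-4,-5\}$. The quadratic form of $L^f$ is $5a^2-3b^2$. It represents neither $-1$ nor $-4$ modulo $5$, and it does not represent $-5$ modulo $3$.

\emph{The class $\Phi_5\oplus(4)$.} Here $S_2\cdot S_2\in\{-3,-7\}$. The form of $L^f$ is $5a^2-4b^2$, which represents neither number modulo $5$.

\emph{The class $\tau\oplus(3,4)$.} Both spheres exist. Suppose first that $8\nmid N$. Then $S_2\cdot S_2=-3$, and for $g=\varphi^{N/4}$ the left side of \eqref{eq:sign} is $-1$. The orbit of three points contributes $\pm3$. The sphere $S_2$ contributes $-6$ if $g$ fixes it pointwise, and $0$ if $g$ rotates it by $\pi$. The right side is therefore divisible by $3$, a contradiction.

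So $8\mid N$ and $S_2\cdot S_2=-7$. If $9\nmid N$, then $4\,S_3\cdot S_3=-12\pm2\pm4$, which is impossible modulo $4$. So $9\mid N$ and $4\,S_3\cdot S_3=-21\pm2\pm3\pm4\neq-28$. Thus $S_2\ne S_3$, and $g=\varphi^{N/6}$ fixes no surface. It has eleven fixed points, and the left side of \eqref{eq:sign} is $-7$. The two $G$-fixed points lie on both spheres. They contribute $0$, since $g$ rotates $S_3$ by $\pi$. The other nine points lie on neither sphere, since $g$ fixes only two points of each. At these nine points both angles are $\pm\pi/3$, and each contributes $\pm3$. Again the right side is divisible by $3$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:list}}

\begin{proof}
We saw in the introduction that (a) implies (b), and clearly (b) implies (c). If (c) holds, the normal form of $f$ is good by Lemma \ref{lem:reduce} and Propositions \ref{prop:A}--\ref{prop:D}.

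Suppose that the normal form is good. If $n\le1$, then $f=1$. Otherwise Proposition \ref{prop:good} gives a rational surface $X$, an automorphism $\psi$ of order $m$, and an isometry $L_n\to H_2(X,\Z)$ carrying $f$ to $\psi_*$. The surface $X$ is diffeomorphic to $M_n$, and every isometry of $L_n$ with $n\le 9$ is induced by a diffeomorphism \cite[Theorem 2]{Wall}. So the isometry is induced by a diffeomorphism $M_n\to X$. Pulling back the complex structure and $\psi$ proves (a).
\end{proof}

\section{Comparing metric and complex Nielsen realization}\label{sec:metric}

\begin{proof}[Proof of Theorem \ref{thm:irred}]
By \cite[Lemma 2.7]{LLR}, $f$ is conjugate to a cuspidal element of $W_n$ or $P_n$. So $f$ is admissible, and (1) follows from Theorem \ref{thm:main}.

The del Pezzo, metric and K\"ahler--Einstein problems are equivalent for every finite-order class in $\Mod^+(M_n)$, $3\le n\le 8$. This is \cite[Lemma 4.2]{LLR}, a consequence of theorems of Tian, Bando--Mabuchi and LeBrun. If $L_n^f\cong\Z$ and $f$ is smoothly realizable, then $f$ is a good cuspidal class of $W_n$. Lemma \ref{lem:dP} and Wall's theorem give a del Pezzo realization. This proves (2).

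For (3), it remains to consider the good cuspidal classes of $P_8$, namely $[\bar2^3\bar1]$ and $[\bar6\bar1]$. Both have complex realizations. Both are irreducible. Indeed $L_8^f$ has rank two, so a normal form with $l>0$ would be $f_0\oplus(l)$, where $f_0$ has a fixed lattice of rank one. Then $\delta(f)$ would be $8$, $14$ or $l(l+1)$, whereas $\delta(f)=4$.

In both cases the involution $\iota\in\langle f\rangle$ is $[\bar1^6]\oplus(1)$, which has $\Lambda(\iota)=-1$. On a del Pezzo surface of degree one, an involution acting trivially on the anticanonical pencil is the Bertini involution, with Lefschetz number $-5$. The fixed curves of any other involution lie in members of the pencil. They have genus at most $1$, so the Lefschetz number is nonnegative. Hence $f$ has no del Pezzo realization.
\end{proof}

\section{Beyond the del Pezzo range}\label{sec:sharp}

Every complex structure on the standard smooth manifold $M_n$ is rational \cite{FQ}. Let $\psi$ be a finite-order automorphism of a rational surface $X$, with class $f$. Contracting orbits of disjoint $(-1)$-curves as long as possible gives a \emph{minimal model} $X'$ and a splitting $f=f'\oplus\pi$, with $\pi$ a permutation. By \cite[Theorem 3.8]{DI}, either $X'$ is a del Pezzo surface and the fixed lattice of $f'$ has rank one, or $X'$ is a conic bundle and that lattice has rank two.

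\subsection{A Dolgachev surface}

Torsion sections of an elliptic surface act by translation on its logarithmic transforms; see for instance \cite[Example 5.4]{LZ}. We use this with a singular multiple fiber.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $B\to\CP^1$ be the elliptic modular surface of $\Gamma_1(6)$. It is rational, with singular fibers $I_1,I_2,I_3,I_6$ \cite{Bea}. It has a section $P$ of order $6$ that generates the component group of each singular fiber.

We perform two logarithmic transformations \cite[V.13]{BHPV}: one of order $d=2$ at a smooth fiber, and one of order $d=3$ at the fiber $I_6$. In each case we make the base change $t=s^d$ near the fiber, pass to the relatively minimal model, and divide by the composite of $s\mapsto e^{2\pi i/d}s$ with translation by $(6/d)P$. This action is free. For $d=3$ the central fiber upstairs is $I_{18}$, on which $P$ shifts the components by $3$ and $2P$ shifts them by $6$. The quotients are glued in by fiberwise translations, so translation by $P$ defines an automorphism $\varphi$ of order $6$ of the resulting surface $S$.

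The surface $S$ has Euler characteristic $12$ and two multiple fibers, of multiplicities $2$ and $3$. It is a Dolgachev surface, so it is simply connected and homeomorphic to $M_9$ (see \cite{FM}). The class $f$ of $\varphi$ fixes the canonical class and the fiber class, so it is admissible.

The map $\varphi$ rotates the four cycles of rational curves, of lengths $1,2,3,6$, with orders $1,2,3,2$. A cycle of length $b$ contributes $b$ to $\chi(\Fix(\varphi^i))$ if $\varphi^i$ does not rotate it, and $0$ otherwise. The other fibers contribute $0$. Hence $\Lambda(f)=1$, $\Lambda(f^2)=9$ and $\Lambda(f^3)=4$, and the characteristic polynomial of $f$ is $\Phi_1^4\Phi_2^4\Phi_3$. The involution $\varphi^3$ fixes the double fiber pointwise, so $T(f^3)\ne0$ by Lemma \ref{lem:T}. Blowing up fixed points gives, for each $n\ge9$, a class $f$ satisfying (c), with $T(f^3)\ne0$ and characteristic polynomial $\Phi_1^{n-5}\Phi_2^4\Phi_3$.

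Suppose that an automorphism $\psi$ of order $6$ of a rational surface induces $f$. On a minimal model, $f'$ has characteristic polynomial $\Phi_1^\rho\Phi_2^\mu\Phi_3^\nu$ with $\rho\le2$ and $\nu\le1$. Since $T(f'^3)\ne0$, Corollary \ref{cor:genus} gives $\mu\ge3$. Since $\nu\le 1$, it also shows that $\psi^2$ fixes only spheres and points of $X'$. Therefore
\[
0<\Lambda(f')=2+\rho-\mu-\nu.
\]
This forces $(\rho,\mu,\nu)=(2,3,0)$. Then $X'$ is a conic bundle with exactly three negative cycles, but the number of negative cycles is even.
\end{proof}

\subsection{A circle action}

The second example comes from a circle action on an $S^2$-bundle over $S^2$. Circle actions on simply connected $4$-manifolds are described by Fintushel \cite{Fin}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $S^1$ act on two copies of $S^4\subset\C^2\oplus\R$, with weights $(1,6)$ and $(3,4)$. Remove an invariant neighborhood $S^1\times D^3$ of a free orbit from each, and glue the complements by $(\theta,v)\mapsto(\theta,-v)$. Each complement is diffeomorphic to $D^2\times S^2$, so the result is an $S^2$-bundle over $S^2$ with a circle action. An element of order $12$ in $S^1$ acts trivially on homology and has orbits of lengths $2$, $3$ and $4$. Blow up one orbit of each length. We obtain a diffeomorphism of order $12$ of the standard $M_{10}$, with admissible class $f=\mathrm{id}\oplus(2,3,4)$.

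Suppose that an automorphism $\psi$ of order $12$ of a rational surface $X$ induces $f$. The characteristic polynomial of $f'$ divides $\Phi_1^5\Phi_2^2\Phi_3\Phi_4$. By Section \ref{sec:normal}, either $X'$ is $\CP^2$ or a Hirzebruch surface, or $f'$ is one of $\Phi_2\Phi_3$, $[\bar1^2]$, $[\bar2\bar1]$.

If $f'=\Phi_2\Phi_3$, then $X'$ is the toric del Pezzo surface of degree $6$, and $\psi^6$ is an element of its torus commuting with $\psi$. Conjugation by $\psi$ acts on the torus by a matrix $A\in\mathrm{SL}_2(\Z)$ of order $6$, and $\det(1-A)=1$. So $\psi^6=1$, which is false. If $f'=[\bar1^2]$ or $[\bar2\bar1]$, choose a section $\sigma$ with $\sigma\cdot\sigma=-e<0$. It is not invariant. For any other section $\sigma'$ in its orbit, $2e+2\sigma\cdot\sigma'=-(\sigma-\sigma')^2$ counts the singular fibers in which $\sigma$ and $\sigma'$ meet different components. This number is at most $3$. So the orbit consists of disjoint $(-1)$-curves, contrary to minimality.

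In the remaining cases the traces of the powers of $f$ determine $\pi$. It is $(1,2,3,4)$ if $X'=\CP^2$, it is $(1,1,3,4)$ if $f'=\tau$, and it is $(2,3,4)$ otherwise. We may perform the blowups of fixed points first. If $f'=\tau$, blowing up a fixed point and contracting the two rulings through it leads to the case of $\CP^2$. Thus in every case $X$ is obtained by blowing up orbits of lengths $2$, $3$ and $4$, starting from a Hirzebruch surface $Z$ on whose homology $\psi$ acts trivially.

The automorphism $\psi$ of $Z$ lies in a maximal torus. Its non-free orbits lie on the cycle of four torus-invariant curves, and the pointwise stabilizers in $\langle\psi\rangle$ of adjacent curves have coprime orders. An orbit on the exceptional curves over an orbit of length $j$ has length divisible by $j$. So the orbits of lengths $2$ and $3$ lie on $Z$, on curves with stabilizers of orders $6$ and $4$. These two curves are opposite, and the other two have trivial stabilizers. Hence $Z$ has no orbit of length $4$, and the third orbit must lie over the orbit of length $2$. At the points of that orbit, $\psi^2$ has eigenvalues $1$ and a primitive sixth root of unity. All orbits on their exceptional curves therefore have length $2$ or $12$, a contradiction.
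\end{proof}

\end{document}
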